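\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\Cell{{\mathcal S}^{\mathrm{TNN}}_{\mathcal M}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Meas}{Meas}

\title[Null edge vectors on plabic networks]{Minors of edge vectors on plabic networks in the disk and the classification of null edge vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
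Abenda and Grinevich attached a vector to every edge of a plabic network in the disk and expressed its components through signed flows. They proved that the components are subtraction--free and the vectors non-zero on acyclically oriented networks. They also found reducible networks with null vectors, and conjectured that these can always be removed without moving the point of the totally non-negative Grassmannian.

We extend their formula to all minors of the system of edge vectors and give a necessary and sufficient condition for a minor to be subtraction--free. We then describe the null vectors on every plabic graph in which each edge leads to a boundary sink:

1) The weights without null vectors are open and dense in every fiber of the boundary measurement map. This proves the conjecture;

2) The connected components of the set of these weights are in bijection with the perfect matchings of an explicit planar bipartite graph $\B$. Each component is a cell and is mapped onto the whole positroid cell;

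3) An edge can carry a null vector if and only if an alternating cycle of $\B$ encloses it. In particular, null vectors never occur if and only if $\B$ has a unique perfect matching;

4) Every maximal connected subgraph of null edges has exactly one exit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally non-negative Grassmannian, a special case of Lusztig's theory \cite{Lus}, was decomposed into positroid cells by Postnikov \cite{Pos}. He parametrized each cell by positive weights on a planar bicolored (plabic) graph in the disk. Talaska \cite{Tal1} wrote the resulting boundary measurements as ratios of sums over flows, and Lam \cite{Lam} recast the construction as a system of linear relations at the vertices.

Several applications need the solution of these relations inside the graph, and need it to be non-zero. The divisors of real regular KP--II solitons in \cite{AG4} are read from ratios of the solution at white vertices. In the vector--relation configurations of \cite{AGPR} the internal vectors represent points of a projective space. Similar non-degeneracy questions arise for circle patterns and t-embeddings \cite{KLRR,Ga1}.

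Abenda and Grinevich \cite{AG1} defined a vector $E_e$ at every edge $e$. Their main theorem \cite[Theorem 3.12]{AG1} writes each component of $E_e$ as a signed sum over flows divided by a subtraction--free polynomial. They showed that there are no cancellations if the orientation is acyclic \cite[Theorem 6.1]{AG1}, whereas on reducible networks $E_e$ may vanish even when $e$ lies on a path from boundary to boundary. They left the mechanism behind such null vectors unexplained. They conjectured that null vectors can always be removed by changing the weights while keeping the point of the Grassmannian \cite[Conjecture 6.5]{AG1}; see also \cite{AG2}.

In this paper we replace their sufficient conditions by necessary and sufficient ones, prove the conjecture, and determine how null vectors subdivide the space of weights.

\smallskip

The closest later work known to us is that of Galashin \cite{Ga1,Ga2} on discrete holomorphic functions on bipartite graphs that need not be reduced. He obtains non-degeneracy under Hall--type surplus conditions from dimer expansions with two vertices of a face removed, and he collapses the pieces of surplus one. Corollary~\ref{cor:face} for one pair of edges, and the basins of Section~\ref{sec:elim}, are counterparts of these ideas in the directed setting, and we claim no priority for them. Our classification concerns what happens inside such pieces. To our knowledge Theorems~\ref{thm:null}, \ref{thm:chambers} and \ref{thm:which} are new, and the conjecture has not been settled before.

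We use several other known ideas. Flow expansions for minors of path matrices go back to \cite{Fom,Tal1,Tal2}, and our sign rule is Kasteleyn's parity argument \cite{Kas} with some vertices removed. The parity of signs around a face is a form of the face condition in \cite{AG3}. The rule marking one corner at each white vertex, together with the parity count of marked corners, is the one used in \cite{AG4} to place one divisor point in each oval. Related counts appear in \cite{GGT}, and assignments of corners to faces occur for T-graphs \cite{KS} and as flat angle assignments \cite{AF}. Theorem~\ref{thm:chambers} is analogous to the correspondence of Abrams and Kenyon \cite{AK} between sign patterns of currents in an electrical network and compatible acyclic orientations.

\smallskip

\paragraph{\textbf{Main results and plan of the paper}}
Section~\ref{sec:networks} fixes notation and recalls the results of \cite{AG1,Pos} that we use. In Section~\ref{sec:minors} we expand an arbitrary minor of the edge vectors over flows and compute the relative sign of any two terms (Theorem~\ref{thm:minors}). It follows that a minor is subtraction--free up to sign exactly when it has no positive zero, and that this is decided by a condition on directed cycles (Theorem~\ref{thm:free}). For minors of size one this gives an exact criterion for the components in \cite[Theorem 3.12]{AG1}, valid on all plabic graphs.

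In Section~\ref{sec:elim} we write the space of weights as a product $X\times Y$. The boundary measurements depend only on the first factor and the set of null edges only on the second (Theorem~\ref{thm:product}). The conjecture follows in a stronger form (Corollary~\ref{cor:conj}).

In Section~\ref{sec:class} we describe the subgraphs of null edges (Theorem~\ref{thm:null}). We then identify the components of the set of weights without null vectors with the perfect matchings of a planar graph (Theorem~\ref{thm:chambers}), and we find all edges that can be null (Theorem~\ref{thm:which}). The one computation with winding numbers is postponed to Appendix~\ref{app:sign}.

\section{Plabic networks and systems of edge vectors}\label{sec:networks}

We follow the setting of \cite{AG1} and identify the disk with the upper half-plane.

\begin{definition}\textbf{Plabic graphs and networks.}
A plabic graph $\G$ is a finite directed graph embedded in the upper half-plane with straight edges, such that:
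\begin{enumerate}
\item The boundary line carries $n$ univalent vertices $b_1,\dots,b_n$, and every component of $\G$ contains one of them;
\item Every other vertex is called internal and is of one of three kinds: bivalent (one incoming and one outgoing edge), trivalent black (two incoming, one outgoing), or trivalent white (one incoming, two outgoing).
\end{enumerate}
We write $\E$ for the set of edges. A network is a plabic graph with a choice of weights $w\in\W=\R_{>0}^{\E}$.
\end{definition}

Curved or parallel edges are accommodated by inserting bivalent vertices. Let $I=\{i_1<\dots<i_k\}$ index the boundary sources and $\bar I$ the boundary sinks, and let $e_j$ be the edge at $b_j$. A face is internal if no boundary vertex lies on it, and external otherwise. Internal faces are open disks.

We write $e\to f$, and call $f$ a successor of $e$, if $f$ starts where $e$ ends. A \emph{path} is directed and repeats no edge. A \emph{simple cycle} is a cycle of the underlying undirected graph unless we call it directed. An edge not on a simple closed curve is enclosed by it if the midpoint of the edge lies inside. For $F\subset\E$ we put $w(F)=\prod_{e\in F}w_e$.

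Fix a gauge ray direction $\mathfrak l$. It points into the half-plane, it is parallel to no edge, and the rays in this direction from the boundary vertices miss the internal vertices. Let $\inter(e)$ be the number of crossings of $e$ with the rays from the boundary sources. Let $\theta(e)\in(0,2\pi)$ be the counterclockwise angle from $\mathfrak l$ to $e$. For $e\to f$ let $\tau(e,f)\in(-\pi,\pi)$ be the turning angle from $e$ to $f$. The local winding number of \cite{AG1} and the associated sign are
\begin{equation}\label{eq:wind}
\wind(e,f)=\frac{\theta(e)+\tau(e,f)-\theta(f)}{2\pi},\qquad
\sigma(e,f)=(-1)^{\inter(e)+\wind(e,f)}.
\end{equation}
For a path $P$, the numbers $\wind(P)$ and $\inter(P)$ are the sums over its consecutive pairs and over its edges, respectively.

\begin{definition}\textbf{Edge vectors.}
Let $B_1,\dots,B_n$ be the canonical basis of $\R^n$. The edge vectors are the solution of
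\begin{equation}\label{eq:system}
\begin{aligned}
E_{e_j}&=(-1)^{\inter(e_j)}w_{e_j}B_j &&(j\in\bar I),\\
E_e&=w_e\sum_{f:\,e\to f}\sigma(e,f)E_f &&(\text{all other } e).
\end{aligned}
\end{equation}
The edge $e$ is \emph{null} if $E_e=0$.
\end{definition}

\begin{theorem}\label{thm:known}\textbf{Edge vectors and boundary measurements} \cite[Theorem 3.11, Corollary 3.13]{AG1}, \cite{Pos}\textbf{.}
For every $w\in\W$ the system \eqref{eq:system} has a unique solution. The vectors $B_{i_r}+E_{e_{i_r}}$, $r=1,\dots,k$, are the rows of Postnikov's boundary measurement matrix $A$. The map $\Meas\colon w\mapsto[A]$ sends $\W$ onto the positroid cell $\Cell$ represented by $\G$.
\end{theorem}

We shall need the signs along closed walks that do not respect the orientation.

\begin{definition}\textbf{Corners.}
A corner is a sector between two cyclically consecutive edges at an internal vertex. There are three types, with the following signs:
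\begin{enumerate}
\item \emph{Transit}, between $e$ and $f$ with $e\to f$. Here $\sigma(\kappa)=\sigma(e,f)$;
\item \emph{Diverging}, between the outgoing edges $f,g$ of a white vertex with incoming edge $h$. Here $\sigma(\kappa)=\sigma(h,f)\sigma(h,g)$;
\item \emph{Converging}, between the incoming edges $e,e'$ of a black vertex with outgoing edge $h$. Here $\sigma(\kappa)=\sigma(e,h)\sigma(e',h)$.
\end{enumerate}
In the last two cases we call $h$ the third edge of the corner.
\end{definition}

Let $\Gamma$ be a simple cycle or the boundary walk of an internal face, traversed with its interior on the left. Any two consecutive edges of $\Gamma$ bound a corner, and we let $\sigma(\Gamma)$ be the product of the signs of these corners. Diverging and converging corners alternate along $\Gamma$; let $p$ be the number of each. Let $q$ be the number of these $2p$ corners whose third edge lies locally on the left of $\Gamma$. For a face, $q=0$.

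\begin{lemma}\label{lem:sign}\textbf{The sign of a closed walk.}
$\sigma(\Gamma)=(-1)^{1+p+q}$.
\end{lemma}

The proof is in Appendix~\ref{app:sign}.

Let $M$ be the $\E\times\E$ matrix of \eqref{eq:system}. It has unit diagonal, $M_{ef}=-w_e\sigma(e,f)$ if $e\to f$, and zeros elsewhere. A conservative flow is a union of disjoint directed simple cycles, possibly empty. As in \cite[Theorem 3.11]{AG1}, for every $Q\subset\E$ the principal submatrix $M_Q$ satisfies
\begin{equation}\label{eq:principal}
\det M_Q=\sum_{C\subset Q\ \text{conservative}}w(C)\ \ge\ 1.
\end{equation}
Indeed, every internal vertex has only one incoming or only one outgoing edge, so the non-zero terms of the determinant correspond to conservative flows. A directed cycle $C$ of length $l$ contributes $(-1)^{l-1}(-1)^l\sigma(C)w(C)=w(C)$ by Lemma~\ref{lem:sign}. We put $Z=\det M$.

\section{Explicit formula for the minors of edge vectors}\label{sec:minors}

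Let $S=(u_1,\dots,u_r)$ be distinct edges and $J=\{j_1<\dots<j_r\}\subset\bar I$. We study
\[
\Delta_{S,J}=\det\big((E_{u_a})_{j_b}\big)_{a,b=1}^r .
\]

\subsection{Flows starting at several edges}

\begin{definition}\textbf{Flows from $S$ to $J$.}
A set $F\subset\E$ containing $S$ is a flow from $S$ to $J$ if:
\begin{enumerate}
\item Its edges at boundary sinks are exactly the $e_j$, $j\in J$, and its edges at boundary sources belong to $S$;
\item At each internal vertex, the number of incoming edges in $F$ equals the number of outgoing edges in $F\setminus S$.
\end{enumerate}
The set of these flows is denoted by $\F_{S,J}$.
\end{definition}

The common number in (2) is $0$ or $1$. Hence $F$ splits uniquely into a conservative flow and edge-disjoint paths $P_a$ from $u_a$ to $e_{j_{\pi(a)}}$, for some permutation $\pi$. We put
\[
\varepsilon(F)=\sgn(\pi)\prod_{a=1}^r(-1)^{\wind(P_a)+\inter(P_a)} .
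\]
For a simple cycle $\Gamma$ avoiding $S$, let $n_S(\Gamma)$ be the number of edges of $S$ that it encloses.

\begin{theorem}\label{thm:minors}\textbf{Rational representation and sign rule for all minors.}
On every plabic network
\begin{equation}\label{eq:minors}
\Delta_{S,J}=\frac1Z\sum_{F\in\F_{S,J}}\varepsilon(F)\,w(F).
\end{equation}
If $F,F'\in\F_{S,J}$, then their symmetric difference $F\triangle F'$ is a union of disjoint simple cycles $\Gamma_1,\dots,\Gamma_m$ avoiding $S$, and
\begin{equation}\label{eq:signrule}
\varepsilon(F)\,\varepsilon(F')=(-1)^{n_S(\Gamma_1)+\dots+n_S(\Gamma_m)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde M$ be obtained from $M$ by replacing the row $e_{j_b}$ with the unit row supported in column $u_b$, for each $b$. The matrix $\tilde MM^{-1}$ agrees with the identity outside these rows, and its row $e_{j_b}$ is the row $u_b$ of $M^{-1}$. Since $(E_u)_j=(M^{-1})_{u,e_j}(-1)^{\inter(e_j)}w_{e_j}$, we get
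\[
\Delta_{S,J}=\frac{\det\tilde M}{Z}\prod_{j\in J}(-1)^{\inter(e_j)}w_{e_j}.
\]
A non-zero term of $\det\tilde M$ is a permutation $\varphi$ of $\E$ with $\varphi(e_{j_b})=u_b$, which either fixes each other edge or sends it to a successor. Taking the edges $e_{j_b}$ together with all edges moved by $\varphi$ gives a bijection between these permutations and $\F_{S,J}$.

A cycle of $\varphi$ of length $l$ containing $m\ge1$ of the edges $e_{j_b}$ corresponds to a cycle of $\pi$ of length $m$. It contributes $(-1)^{l-1}(-1)^{l-m}=(-1)^{m-1}$ times the product of the factors $w_e\sigma(e,\varphi(e))$ along its $m$ paths. The other cycles contribute their weights, as in \eqref{eq:principal}. This proves \eqref{eq:minors}.

The flows $F$ and $F'$ both contain $S$ and have the same boundary edges. By condition (2), $F\triangle F'$ has even degree, hence degree $0$ or $2$, at every vertex. So it is a union of disjoint simple cycles. Condition (2) is local, so we may pass from $F$ to $F'$ one cycle at a time and assume $F\triangle F'=\Gamma$. At the vertices of $\Gamma$, condition (2) forces the following:
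\begin{enumerate}
\item[(a)] At a transit corner the two edges of $\Gamma$ belong to the same flow. The remaining edge at the vertex, if there is one, belongs to $F$ if and only if it is an outgoing edge in $S$;
\item[(b)] At any other corner the two edges of $\Gamma$ belong to different flows, and the third edge belongs to both. At a converging corner the third edge is not in $S$.
\end{enumerate}

Let $l$ be the length of $\Gamma$, and view the permutations $\varphi,\varphi'$ of $F,F'$ as matchings between rows and columns. The entries used by exactly one of them are the $l$ diagonal entries on $\Gamma$ and the $l+2p$ entries $(e,f)$ that occur in the definition of $\sigma(\Gamma)$. Taken in order along $\Gamma$, they form a single alternating cycle of length $2(l+p)$. Therefore $\sgn\varphi\,\sgn\varphi'=(-1)^{l+p-1}$, and by Lemma~\ref{lem:sign}
\[
\varepsilon(F)\varepsilon(F')=(-1)^{l+p-1}(-1)^{l+2p}\sigma(\Gamma)=(-1)^q .
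\]

Finally, consider the subgraph formed by the edges of $F$ enclosed by $\Gamma$. At a vertex strictly inside $\Gamma$, its degree has the parity of the number of edges of $S$ starting there. At a vertex of $\Gamma$, by (a) and (b), its degree is the number of enclosed edges of $S$ starting there, plus one if the corner is counted by $q$. The sum of all degrees is even, so $q\equiv n_S(\Gamma)\pmod 2$.
\end{proof}

For $r=1$, formula \eqref{eq:minors} is \cite[Theorem 3.12]{AG1}. When $S$ consists of edges at boundary sources, it is the formula of \cite{Tal1}.

\subsection{Subtraction--free minors}

\begin{theorem}\label{thm:free}\textbf{Characterization of subtraction--free minors.}
If $\F_{S,J}$ is empty, then $\Delta_{S,J}\equiv0$. Otherwise fix any $F_0\in\F_{S,J}$. The following are equivalent:
\begin{enumerate}
\item One of $\pm\Delta_{S,J}$ has a subtraction--free rational expression in the weights;
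\item $\Delta_{S,J}\ne0$ for all positive weights;
\item All flows in $\F_{S,J}$ have the same sign;
\item $n_S(\Gamma)$ is even for every simple cycle $\Gamma$ which avoids $S$ and becomes directed when the edges of $F_0$ are reversed.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are immediate. Given a flow $F$, put $w_e=t$ on $F$ and $w_e=t^{-1}$ elsewhere. For large $t$ the term of $F$ dominates the sum in \eqref{eq:minors}. So if (3) fails, $\Delta_{S,J}$ takes both signs on the connected set $\W$, and (2) fails.

By (a) and (b) in the previous proof, every cycle of $F_0\triangle F$ is of the kind described in (4). Conversely, if $\Gamma$ is of that kind, then $F_0\triangle\Gamma$ is a flow. Thus \eqref{eq:signrule} gives $(3)\Leftrightarrow(4)$.
\end{proof}

\begin{corollary}\label{cor:face}\textbf{Edges on common faces.}
Suppose that $S$ can be partitioned into pairs of edges lying on a common face and single edges lying on an external face. Then the vectors $E_u$, $u\in S$, are linearly independent for all positive weights if there are edge-disjoint paths from the edges of $S$ to the boundary sinks. Otherwise they are dependent for all weights.
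\end{corollary}

\begin{proof}
A simple cycle avoiding $S$ encloses both edges of a pair or neither, and it encloses no edge of an external face. So condition (4) holds for every $J$. A flow from $S$ to some $J$ exists exactly when the paths exist.
\end{proof}

\section{Elimination of null edge vectors on reducible networks}\label{sec:elim}

An edge from which no boundary sink can be reached is null for all weights. \emph{From now on we assume that every edge is the first edge of a path to a boundary sink}, and we call such a graph \emph{draining}. This includes the PBDTP graphs of \cite{AG1}, in which every edge lies on a directed path from boundary to boundary.

\subsection{Basins and trapped vertices}

We use the notion of dominator from the theory of flow graphs \cite{LT}.

\begin{definition}\textbf{Outlets and basins.}
The edge $f$ \emph{dominates} $e$ if every path from $e$ to a boundary sink contains $f$. Let $D(f)$ be the set of edges dominated by $f$, including $f$ itself. An \emph{outlet} is an edge dominated only by itself. If $f$ is an outlet, $D(f)$ is its \emph{basin}.
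\end{definition}

Domination is transitive. The dominators of $e$ all lie on any given path from $e$ to a sink. Each of them is dominated by the later ones, since otherwise the later one could be bypassed. The last one, $\rho(e)$, is therefore the only outlet dominating $e$, and the basins partition $\E$.

\begin{definition}\textbf{Forks, trapped vertices and trapped faces.}
A trivalent white vertex is a \emph{fork} if its two outgoing edges are the first edges of two edge-disjoint paths to boundary sinks. Otherwise it is \emph{trapped}. An internal face is \emph{trapped} if no fork lies on it. An \emph{entry} is an edge starting at a fork or at a boundary source. We write $\G^\circ$ for the graph obtained by deleting the forks and the boundary vertices together with their edges.
\end{definition}

\begin{lemma}\label{lem:basins}\textbf{The structure of basins.}
\begin{enumerate}
\item An edge is an outlet if and only if it ends at a fork or at a boundary sink.
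\item If $e\in D(f)\setminus\{f\}$, then all successors of $e$ lie in $D(f)$, and $E_e$ is a multiple of $E_f$.
\item Let $R\ne\{f\}$ be a basin with outlet $f$. The final vertices of the edges of $R\setminus\{f\}$ are the vertices of one component $H_R$ of $\G^\circ$, and $R$ is the set of edges of $\G$ incident with them. Every component of $\G^\circ$ arises in this way.
\item The trapped faces are exactly the bounded faces of the graphs $H_R$. The number of bounded faces of $H_R$ equals the number of its trapped vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge at a boundary sink is an outlet, and an edge with exactly one successor is not. Let $h$ have two successors $g_1,g_2$. If it ends at a fork, there are two paths from $h$ to the sinks that share only $h$, so $h$ is an outlet. Otherwise, by Menger's theorem, one edge $h'$ meets all paths from $\{g_1,g_2\}$ to the sinks. A shortest such path avoids $h$. Hence $h'\neq h$, and $h'$ dominates $h$.

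(2) If a path from a successor of $e$ to a sink avoided $f$, so would some path from $e$. Thus the equations \eqref{eq:system} for the edges of $D(f)\setminus\{f\}$ involve only edges of $D(f)$. By \eqref{eq:principal} they determine all these vectors as multiples of $E_f$.

(3) Let $V$ be the final vertex of an edge of $R\setminus\{f\}$. By (1), $V$ lies in $\G^\circ$ and none of its incoming edges is an outlet. By (2), all edges at $V$ then lie in $R$. So the vertex sets coming from distinct basins are disjoint and not adjacent, and by (1) they cover $\G^\circ$. Following a path from $V$ to a sink until it reaches $f$ joins $V$ inside $H_R$ to the initial vertex of $f$. Hence $H_R$ is connected and $f$ starts in $H_R$.

(4) Suppose that a vertex $V\notin H_R$ lies in a bounded face of $H_R$. It is internal, so some edge $h$ ends at $V$. Every path from $h$ to a sink later meets a vertex of $H_R$, leaves it along an edge of $R$, and so contains $f$ at a position after $h$. Hence $h\in R\setminus\{f\}$ and $V\in H_R$, a contradiction. Every edge outside $H_R$ has an endpoint outside $H_R$, so the rest of $\G$ lies in the unbounded face of $H_R$. The bounded faces of $H_R$ are thus trapped faces of $\G$. Conversely, the boundary of a trapped face is connected and lies in $\G^\circ$, so this face is a bounded face of some $H_R$.

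Let $H_R$ have $v$ vertices, $t$ of them trapped. Then $v+t$ edges start at these vertices, and all of them except $f$ end in $H_R$. By Euler's formula $H_R$ has $(v+t-1)-v+1=t$ bounded faces.
\end{proof}

\begin{lemma}\label{lem:entries}
For all positive weights, no entry and no outlet is null.
\end{lemma}

\begin{proof}
An edge at a boundary vertex lies on an external face, so it is not null by Corollary~\ref{cor:face}. The two outgoing edges of a fork lie on a common face, so their vectors are linearly independent by the same corollary. By \eqref{eq:system} the incoming edge of the fork is not null either.
\end{proof}

We may therefore write $E_e=c_eE_{\rho(e)}$, and $e$ is null if and only if $c_e=0$. By Lemma~\ref{lem:basins} and \eqref{eq:principal}, the numbers $c_e$ are the unique solution of
\begin{equation}\label{eq:scalar}
c_e=1\quad\text{at outlets},\qquad c_e=w_e\sum_{g:\,e\to g}\sigma(e,g)\,c_g\quad\text{at all other edges}.
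\end{equation}
No $c_e$ vanishes identically on $\W$. Indeed, a path from $e$ to a sink is a flow, and distinct flows give distinct monomials in \eqref{eq:minors}.

\subsection{Separation of the boundary measurements from the null edges}

Let $\E_1$ be the set of entries and outlets. Its complement $\E_0$ is the set of edges of $\G^\circ$. Put $X=\R_{>0}^{\E_1}$ and $Y=\R_{>0}^{\E_0}$.

\begin{theorem}\label{thm:product}\textbf{Product decomposition of the space of weights.}
There is a diffeomorphism $\W\to X\times Y$, $w\mapsto(x,y)$, with $y=w|_{\E_0}$, such that:
\begin{enumerate}
\item The vectors $E_e$, $e\in\E_1$, and in particular $\Meas(w)$, depend only on $x$;
\item The signs $\sgn c_e\in\{0,\pm1\}$, $e\in\E$, depend only on $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
A successor of an edge that is not an outlet is either in $\E_0$ or an outlet. Hence the equations \eqref{eq:scalar} for $e\in\E_0$ form a closed system, and these $c_e$ are smooth functions of $y$. If $e$ is an entry and not an outlet, then $c_e=w_e\nu_e(y)$, where $\nu_e=\sum_{e\to g}\sigma(e,g)c_g$. By Lemma~\ref{lem:entries}, $\nu_e$ has no zero on $Y$, so it has a constant sign $\eta_e$. This proves (2).

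Put $x_e=w_e|\nu_e(y)|$ for these entries and $x_e=w_e$ for outlets. Then $w\mapsto(x,y)$ is a diffeomorphism. For every entry $g$ the number $c_g$ equals $\eta_gx_g$ or $1$, so it depends only on $x$. The equation at an outlet $f$ ending at a fork reads
\[
E_f=x_f\sum_{g:\,f\to g}\sigma(f,g)\,c_g\,E_{\rho(g)},
\]
where both edges $g$ are entries. Together with the equations at the boundary sinks, this is a system for the vectors at the outlets whose coefficients depend only on $x$. For any $y$, a solution of it extends by $E_e=c_eE_{\rho(e)}$ to a solution of \eqref{eq:system} at $(x,y)$. By uniqueness, the vectors at the outlets do not depend on $y$, and then neither do those at the entries. The edges at boundary sources are entries, so Theorem~\ref{thm:known} completes the proof of (1).
\end{proof}

\begin{corollary}\label{cor:conj}\textbf{The conjecture of Abenda and Grinevich.}
Let $\G$ be draining and $[A]\in\Cell$. The weights without null edges form an open dense subset of the non-empty fiber $\Meas^{-1}([A])$.

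In particular, suppose that every null edge of a plabic network lies on a path from a boundary source to a boundary sink. Then an arbitrarily small change of the weights removes all null edges and preserves $[A]$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:known} and \ref{thm:product}, the fiber is $X_A\times Y$ for a non-empty set $X_A\subset X$. Its points without null edges form $X_A\times Y'$, where $Y'$ is the complement of the zeros of the non-zero rational functions $c_e$, $e\in\E_0$. The set $Y'$ is open and dense in $Y$.

Under the hypothesis of the second statement the graph is draining: a null edge leads to a sink by assumption, and a non-null edge does so by \eqref{eq:minors}.
\end{proof}

The second statement contains \cite[Conjecture 6.5]{AG1}. Irreducibility of the cell, which is assumed there, is not needed.

\section{Classification of null edge vectors}\label{sec:class}

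\subsection{Marked corners and null subgraphs}

Fix positive weights. At a trapped vertex with incoming edge $h$ and outgoing edges $g_1,g_2$, the three numbers
\[
z_h=-c_h/w_h,\qquad z_{g_1}=\sigma(h,g_1)c_{g_1},\qquad z_{g_2}=\sigma(h,g_2)c_{g_2}
\]
add up to zero.

\begin{definition}\textbf{Marked corners.}
The corner between $e$ and $e'$ at a trapped vertex is \emph{marked} if $z_ez_{e'}>0$. Corners at other vertices are never marked. We put $m(\kappa)=1$ if $\kappa$ is marked, $\delta(\kappa)=1$ if $\kappa$ is diverging, and let these numbers be $0$ otherwise.
\end{definition}

A trapped vertex has exactly one marked corner if none of its edges is null, and it has none otherwise. For every corner $\kappa$ at a vertex of $\G^\circ$ between non-null edges $e,e'$, the definitions and \eqref{eq:scalar} give
\begin{equation}\label{eq:corner}
\sgn(c_ec_{e'})=\sigma(\kappa)\,(-1)^{m(\kappa)+\delta(\kappa)}.
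\end{equation}

\begin{lemma}\label{lem:odd}
A trapped face with no null edge on its boundary contains an odd number of marked corners.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:corner} over the corners of the face. The left-hand side gives $1$. By Lemma~\ref{lem:sign} the right-hand side gives $(-1)^{1+p}(-1)^{m+p}$, where $m$ is the number of marked corners.
\end{proof}

\begin{definition}\textbf{The graph $\B$.}
The vertices of the bipartite graph $\B$ are the trapped vertices and the trapped faces of $\G$. It has one edge for each corner of a trapped face at a trapped vertex. We draw this edge from the vertex, through the corner, to a point chosen in the face, so that $\B$ is a plane graph. The empty graph is considered to have one perfect matching.
\end{definition}

Call a null edge \emph{terminal} if it ends at a trapped vertex whose outgoing edges are both non-null.

\begin{theorem}\label{thm:null}\textbf{The structure of null subgraphs.}
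Let $h_1,\dots,h_d$ be the terminal null edges for given positive weights. The connected components of the subgraph formed by the null edges are exactly $D(h_1),\dots,D(h_d)$, and these sets are distinct. If there are no null edges, the marked corners form a perfect matching of $\B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:entries} all null edges lie in $\G^\circ$. So we may work in one basin $R\neq\{f\}$ with outlet $f$, and let $d$ count the terminal edges of $R$. If two edges at a vertex of $H_R$ are null, then all edges at that vertex are null. Call a vertex of $H_R$ \emph{live} if it has a non-null outgoing edge. At any other vertex of $H_R$ all edges are null. Let $H'$ consist of the live vertices and the non-null edges of $H_R$. Both endpoints of such an edge are live by \eqref{eq:scalar}.

\emph{The graph $H'$ is connected.} Let $Q$ be the set of non-null edges of $R$ from which $f$ cannot be reached along non-null edges. Every successor of an edge of $Q$ is null or in $Q$. Thus $M_Q\,c|_Q=0$, and \eqref{eq:principal} forces $Q=\emptyset$. So every live vertex is joined in $H'$ to the initial vertex of $f$.

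\emph{The number of its faces.} Let $H'$ have $v'$ vertices, and let $t'$ be the number of trapped vertices of $H_R$ with no null edge. Exactly $t'+d$ live vertices have two non-null outgoing edges, and the others have one. Hence $H'$ has $v'+t'+d-1$ edges and $t'+d$ bounded faces.

\emph{The faces containing null edges.} Follow any path from a null edge $e$ to a sink. It contains the non-null edge $f$, so its initial run of null edges has a last edge $h$, and $h$ is terminal. The vertices between consecutive edges of this run are not live, so $e$ and $h$ lie in the same face of $H'$. Consequently the number $a$ of faces of $H'$ that contain null edges is at most $d$.

At least $t'+d-a$ bounded faces of $H'$ contain no null edge. Each of them is a bounded face of $H_R$ with non-null boundary, so it contains a marked corner by Lemma~\ref{lem:odd}. There are only $t'$ marked corners at the vertices of $H_R$. Therefore $a=d$, and each face containing null edges contains exactly one terminal edge $h_i$.

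It follows that every path from a null edge of that face to a sink passes through $h_i$. Conversely, by Lemma~\ref{lem:basins}(2), all edges of $D(h_i)$ are null and are joined to $h_i$ within $D(h_i)$. Two null edges with a common vertex lie in the same face of $H'$, because that vertex is not live. This proves the first statement.

If there are no null edges, then $H'=H_R$ has $t'$ bounded faces and $t'$ marked corners, and each of these faces contains at least one. So each contains exactly one, and no marked corner is left over.
\end{proof}

\subsection{Chambers and perfect matchings}

For $s\in\{0,\pm1\}^{\E}$ with $s_e=1$ at the outlets, let $\W_s$ be the set of weights with $\sgn c_e=s_e$ for all $e$. Call $s$ \emph{admissible} if the following holds at every edge $e$ that is not an outlet:
\begin{enumerate}
\item If $s_e\ne0$, then $\sigma(e,g)s_g=s_e$ for some successor $g$;
\item If $s_e=0$, then the numbers $\sigma(e,g)s_g$, for $e\to g$, are either all zero or a pair $\{+1,-1\}$.
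\end{enumerate}
Let $d(s)$ be the number of edges at which the last alternative occurs. These are the terminal edges.

\begin{lemma}\label{lem:strata}\textbf{Sign strata.}
The set $\W_s$ is non-empty if and only if $s$ is admissible. In that case it is a submanifold of $\W$ diffeomorphic to $\R^{|\E|-d(s)}$, and $\Meas(\W_s)=\Cell$.
\end{lemma}

\begin{proof}
Admissibility is necessary by \eqref{eq:scalar}. Let $s$ be admissible. On $\W_s$ put $\xi_e=s_ec_e$ if $s_e\neq0$ and $e$ is not an outlet, and $\xi_e=w_e$ otherwise. These functions are smooth on all of $\W$.

Conversely, a point $\xi\in\R_{>0}^\E$ defines numbers $c_e=s_e\xi_e$ away from the outlets and $c_e=1$ at the outlets. They solve \eqref{eq:scalar} for some positive weights if and only if
\begin{equation}\label{eq:cone}
\sgn\sum_{g:\,e\to g}\sigma(e,g)c_g=s_e\qquad\text{for every $e$ that is not an outlet}.
\end{equation}
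When this holds, the weights not prescribed by $\xi$ are recovered smoothly as $w_e=c_e/\sum_{e\to g}\sigma(e,g)c_g$. By uniqueness in \eqref{eq:scalar}, the resulting $w$ lies in $\W_s$ and has coordinates $\xi$.

By admissibility, condition \eqref{eq:cone} is automatic unless the sum has two non-zero terms of opposite sign. In that case it compares $|c_{g_1}|$ and $|c_{g_2}|$ for the outgoing edges of one trapped vertex. The comparison is a strict inequality if $s_e\ne0$ and an equality if $s_e=0$. At most one of $g_1,g_2$ is an outlet, and no edge takes part in two comparisons, since it has only one initial vertex. In the coordinates $\log\xi_e$ the conditions are therefore linear and involve disjoint sets of variables. They define a product of lines and open half-lines of codimension $d(s)$.

Finally, $\W_s=X\times Y_s$ for some non-empty $Y_s\subset Y$ by Theorem~\ref{thm:product}(2). So $\Meas(\W_s)=\Meas(\W)$.
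\end{proof}

In particular, the weights with a given set of null edges form a union of cells whose codimension is the number of maximal connected null subgraphs. A \emph{chamber} is a connected component of the set of weights without null edges.

\begin{theorem}\label{thm:chambers}\textbf{Classification of chambers.}
Let $\G$ be draining. Taking marked corners is a bijection from the chambers to the perfect matchings of $\B$. Each chamber is diffeomorphic to $\R^{|\E|}$ and contains weights representing any given point of $\Cell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strata}, the chambers are the sets $\W_s$ with $s$ admissible and nowhere zero, and they have the stated properties. By \eqref{eq:corner} the marked corners depend only on $s$, and by Theorem~\ref{thm:null} they form a perfect matching. It remains to show that each perfect matching $\mu$ comes from exactly one $s$.

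Let $m$ be the indicator function of $\mu$, and put $\lambda(\kappa)=\sigma(\kappa)(-1)^{m(\kappa)+\delta(\kappa)}$. By \eqref{eq:corner} we must solve
\begin{equation}\label{eq:cobound}
s_es_{e'}=\lambda(\kappa)
\end{equation}
for all corners $\kappa$ at vertices of $\G^\circ$, where $e,e'$ are the edges of $\kappa$, with $s=1$ at the outlets.

For a basin $R$ with more than one edge, let $K_R$ be the plane graph whose vertices are the midpoints of the edges of $R$, with one arc across each corner at a vertex of $H_R$. It is connected. By Lemma~\ref{lem:basins}(4), its bounded faces are one small polygon around each vertex of $H_R$ and one polygon in each bounded face of $H_R$. The midpoint of the outlet lies on its unbounded face.

Around a vertex of $H_R$ the product of the $\sigma(\kappa)$ is $1$, because each factor $\sigma(e,g)$ occurs twice. The sum of the $m(\kappa)+\delta(\kappa)$ is $2$ at a trapped vertex and $0$ elsewhere. So the product of the $\lambda(\kappa)$ is $1$. Around a trapped face the product is $(-1)^{1+p}(-1)^{1+p}=1$, by Lemma~\ref{lem:sign} and because the face contains one corner of $\mu$.

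The boundaries of the bounded faces generate the cycle space of $K_R$. Hence \eqref{eq:cobound} has a unique solution $s=s^\mu$ with the given normalization. Every edge $e$ that is not an outlet has a successor $g$ such that a transit corner between $e$ and $g$ is not in $\mu$. Then $\sigma(e,g)s_g=s_e$, so $s^\mu$ is admissible.
\end{proof}

\subsection{The edges that can carry a null vector}

The graph $\B$ has a perfect matching by Corollary~\ref{cor:conj} and Theorem~\ref{thm:null}. A cycle of $\B$ is $\mu$--alternating if every second edge of it belongs to the matching $\mu$.

\begin{theorem}\label{thm:which}\textbf{Characterization of null edges.}
Let $\G$ be draining, let $\mu$ be any perfect matching of $\B$, and let $e\in\E$. The following are equivalent:
\begin{enumerate}
\item $e$ is null for some positive weights;
\item For every $[A]\in\Cell$, $e$ is null for some positive weights representing $[A]$;
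\item Some $\mu$--alternating cycle of $\B$ encloses $e$.
\end{enumerate}
Moreover, all edge vectors are non-zero for all positive weights if and only if $\B$ has exactly one perfect matching.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Theorem~\ref{thm:product}.

Apply Cramer's rule to \eqref{eq:scalar}. Each weight occurs in only one equation, so $c_e$ is a non-zero polynomial of degree at most one in each weight, divided by a positive determinant. Such a polynomial is harmonic. By the maximum principle, if it vanishes at a point of $\W$ then it takes both signs on $\W$. The converse holds because $\W$ is connected. The union of the chambers is dense, so by Theorem~\ref{thm:chambers} statement (1) holds if and only if $s^{\mu'}_e\ne s^\mu_e$ for some perfect matching $\mu'$.

The set $\mu\triangle\mu'$ is a union of disjoint $\mu$--alternating cycles. Each of them lies in the union of the closed bounded faces of one graph $H_R$. By the proof of Lemma~\ref{lem:basins}(4), it encloses only edges of that $H_R$, and in particular no outlet. We may draw $\B$ so that its edge through a corner $\kappa$ crosses the arc of $K_R$ at $\kappa$ once and crosses no other arc. By \eqref{eq:cobound}, the product $s^\mu s^{\mu'}$ changes sign along an arc of $K_R$ exactly when this arc crosses $\mu\triangle\mu'$. The product equals $1$ at the outlet. Therefore
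\[
s^\mu_e\,s^{\mu'}_e=(-1)^{\#\{\text{cycles of }\mu\triangle\mu'\text{ enclosing }e\}} .
\]
This shows that (1) implies (3). Conversely, given a cycle as in (3), take for $\mu'$ the symmetric difference of $\mu$ with that cycle.

If $\mu$ is the only perfect matching, there is no alternating cycle, so no edge can be null. If there are several, then there are several chambers, and they cannot cover the connected set $\W$.
\end{proof}

\begin{remark}
The graph $\B$ is planar, so the number of chambers is given by a Kasteleyn determinant \cite{Kas}. It does not depend on the gauge ray direction, and the criterion in Theorem~\ref{thm:which} involves neither weights nor signs.
\end{remark}

\begin{example}\label{ex:bridge}
Take a quadrilateral $UPVQ$ with $U,V$ black and $P,Q$ white, and draw the diagonal $u=(P,Q)$ inside it. Attach the boundary edges $(b_1,U)$ and $(V,b_2)$. Give the edges $(U,P)$, $(Q,U)$, $(P,V)$, $(Q,V)$ the weights $\alpha,\beta,\gamma,\zeta$, and give weight $1$ to the other edges. There are two flows from $u$. Their symmetric difference is the quadrilateral, which encloses $u$. Theorem~\ref{thm:minors} gives
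\[
E_u=\pm\frac{\zeta-\alpha\beta\gamma}{1+\alpha\beta}\,B_2,\qquad
A=\Big(1,\ \frac{\alpha(\gamma+\zeta)}{1+\alpha\beta}\Big).
\]
Both white vertices and both triangles are trapped, and $\B$ is a $4$--cycle enclosing only $u$. So $u$ is the only edge that can be null. The two perfect matchings correspond to the chambers $\zeta>\alpha\beta\gamma$ and $\zeta<\alpha\beta\gamma$, and each chamber realizes every positive value of the second entry of $A$.
\end{example}

\begin{example}
Flip the edge $u$ in Example~\ref{ex:bridge}. The result is a directed bigon on $U,P$, followed by the edge $(P,Q)$ and by two parallel edges from $Q$ to $V$. In every perfect orientation, the bigon next to the boundary source is a directed cycle. So the graph has no acyclic orientation, and the results of \cite[Section 6]{AG1} on acyclically orientable networks do not apply. The graph $\B$ consists of two disjoint edges, so by Theorem~\ref{thm:which} null vectors never occur.
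\end{example}

\appendix

\section{The sign of a closed walk}\label{app:sign}

We prove Lemma~\ref{lem:sign}. The turning angles of $\Gamma$ add up to $2\pi$. For a face with non-simple boundary, this is seen by pushing the walk slightly into the face. At each vertex the turning angle is $\pi-\alpha$, where $\alpha\in(0,2\pi)$ is the angle of the sector on the left of $\Gamma$. At a corner that is not transit, let $\chi=1$ if the third edge $h$ lies in this sector and $\chi=0$ otherwise.

\begin{enumerate}
\item At a transit corner with $e\to f$, the turning angle is $\tau(e,f)$ if $\Gamma$ follows the orientation, and $-\tau(e,f)$ if it runs against it.
\item At a diverging corner, $\Gamma$ arrives along $-f$ and leaves along $g$. The left sector runs counterclockwise from $g$ to $f$. The function $\tau(h,\cdot)$ is a branch of the argument with its cut along the edge $h$. Hence $\tau(h,f)-\tau(h,g)=\alpha-2\pi\chi$, and the turning angle is
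\[
\pi-2\pi\chi-\tau(h,f)+\tau(h,g).
\]
\item At a converging corner, $\Gamma$ arrives along $e$ and leaves along $-e'$. The left sector runs counterclockwise from $-e'$ to $-e$. The function $-e\mapsto-\tau(e,h)$ is a branch of the argument with its cut along the edge $h$. Hence $\tau(e',h)-\tau(e,h)=\alpha-2\pi\chi$, and the turning angle is
\[
\pi-2\pi\chi+\tau(e,h)-\tau(e',h).
\]
\end{enumerate}

Write the edges of $\Gamma$ in cyclic order, and insert the third edge at each of the $2p$ corners that are not transit. Any two neighbors in the resulting cyclic sequence form a pair $e\to f$, in one order or the other. Give the pair the sign $+$ if $e$ comes first and $-$ otherwise. These are precisely the pairs that occur in $\sigma(\Gamma)$. Summing the turning angles gives
\[
2\pi=2\pi p-2\pi q+\sum\pm\,\tau(e,f).
\]
By \eqref{eq:wind}, $\tau(e,f)=\theta(f)-\theta(e)+2\pi\wind(e,f)$, and the terms in $\theta$ cancel around the cyclic sequence. Therefore
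\[
\sum\pm\wind(e,f)=1-p+q .
\]

It remains to count intersections. Each passage of $\Gamma$ along an edge $e$ contributes $\inter(e)$ to the exponent of $\sigma(\Gamma)$ once, through the corner at the final vertex of $e$. A third edge contributes its intersection number twice at a diverging corner and not at all at a converging one. Modulo $2$, the total is thus the number of crossings of $\Gamma$ with the gauge rays. This number is even, because $\Gamma$ is a closed curve in the open half-plane and each ray runs from the boundary line to infinity. Hence $\sigma(\Gamma)=(-1)^{1+p+q}$. \qed

\end{document}
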